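# Counting Permutations by Ligne of Route and Inverse Ligne of Route

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of permutations of order $n$ with a prescribed ligne of route (descent set) and a prescribed inverse ligne of route is evaluated by a convergent expansion. The expansion holds whenever the product of the two maximal run lengths is less than a constant times $n$, a range that is best possible up to the constant. As a consequence, the coefficients of the tangent and secant $q$-derivative polynomials of Foata and Han, summed over each degree in the tangent, are asymptotically proportional to those of the Carlitz $q$-Eulerian polynomials, outside the far tails. The method also gives expansions to all orders for the numbers of sparse matrices with given line sums and of sparse graphs with given degrees.

**Summary**

1. Introduction
   1. The two lignes of route
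   2. Towards a convergent expansion
   3. The combinatorial background
   4. The underlying polynomials
   5. The main results
2. A detour to the geometry of polynomials
3. Contractions of profiles
4. The zeros attached to a single profile
5. Proof of Theorem 1.1
6. Proof of Theorem 1.2
7. Proof of Theorem 1.3
8. Proof of Theorem 1.4
9. Specializations
10. Table

References

## 1. Introduction

In 1976 Foulkes [Fo76] expressed the number of permutations with given descents, whose inverses also have given descents, as a scalar product of two symmetric functions. Two years later Foata and Schützenberger [FS78] related that pair of statistics to the major index and the inversion number. The same numbers underlie the $q$-derivative polynomials of Foata and Han [FH12], which count juxtapositions of alternating words by statistics of the inverse permutation. These formulas are exact, but they do not show how large the numbers are. Our purpose is to determine their size, to any precision. We begin with the earlier results and then set up the polynomials whose zeros govern the problem.

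**1.1. The two lignes of route.** For $\sigma\in\mathfrak S_n$ let
$$\operatorname{Ligne}\sigma=\{i:\sigma(i)>\sigma(i+1)\},\qquad \operatorname{Iligne}\sigma=\operatorname{Ligne}\sigma^{-1}.$$
The cardinality and the sum of $\operatorname{Iligne}\sigma$ are written $\operatorname{ides}\sigma$ and $\operatorname{imaj}\sigma$.

The cardinalities of the two lignes are asymptotically independent (Vatutin [Va96], Chatterjee and Diaconis [CD17]), and so are their sums (Baxter and Zeilberger [BZ10]). Such theorems average over exponentially many pairs of sets. For individual pairs, Stanley [St07] obtained the generating function of the alternating permutations whose inverses are alternating. We know of no earlier asymptotic formula for a general pair.

**1.2. Towards a convergent expansion.** If the descents are only required to lie within given sets, the problem becomes that of counting matrices with given line sums. Let $n$ be the sum of the entries, and let $L$, $L'$ be the largest row and column sums. After the work of Everett and Stein [ES71] and McKay [Mc84], asymptotic formulas were obtained for $LL'=o(n^{2/3})$ by Greenhill, McKay and Wang [GMW06] for 0–1 matrices, and by Greenhill and McKay [GM08] for integer matrices. For graphs with degree sum $n$ and largest degree $L$, McKay and Wormald [MW91] reached $L=o(n^{1/3})$. Other regimes are understood when the sums are nearly equal [LW23, LW24], dense and smooth [BH12], or heavy-tailed [GW16].

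We obtain all the correction terms at once, by showing that a certain polynomial has no zero in a large disc and expanding its logarithm. That last step is familiar from Barvinok's work [Ba16]. The zeros are located with the theorem of Grace, Walsh and Szegő and with Asano contractions, a combination used by Ruelle [Ru99]. We also use transfer operators, which go back for descent classes to de Bruijn [Br70].

**1.3. The combinatorial background.** A *profile* of order $n$ is a word $\mathbf u=u_1\cdots u_{n-1}$ in the letters $+,-,0$. Let $\mathfrak S(\mathbf u)$ be the set of $\sigma\in\mathfrak S_n$ having a rise at $i$ whenever $u_i=+$ and a descent at $i$ whenever $u_i=-$. Profiles without $0$ are thus lignes of route. Put
$$N(\mathbf u)=\#\mathfrak S(\mathbf u),\qquad N(\mathbf u,\mathbf v)=\#\{\sigma\in\mathfrak S(\mathbf u):\sigma^{-1}\in\mathfrak S(\mathbf v)\}.$$
The *maximal run length* $L(\mathbf u)$ is one more than the greatest length of a factor $+\cdots+$ or $-\cdots-$ of $\mathbf u$.

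Following [FH12], a *$t$-permutation* is a sequence $(w_0,\dots,w_m)$ of alternating words whose product is a permutation of $12\cdots n$, with the following restrictions. If $m=0$, then $w_0$ is rising of odd length. Otherwise $w_0$ is rising of even length, $w_m$ is falling of even length, and the other words are falling of odd length. The lengths form a *$t$-composition* $\mathbf c$. The $t$-permutations with a given $\mathbf c$ constitute a set $\mathfrak S(\mathbf u)$ with $L(\mathbf u)\le2$.

Let $A_{n,k,m}(q)$ be the generating polynomial by "imaj" of the $t$-permutations with $m+1$ components and $\operatorname{ides}=k$. Let $B_{n,k,m}(q)$ be that of the $t$-permutations with $m+2$ components, the last one empty, and $\operatorname{ides}=k$. These are the sums over $a+b=m$ of the coefficients $A_{n,k,a,b}(q)$ and $B_{n,k,a,b}(q)$ found in [FH12] for the $n$-th $q$-derivatives of the $q$-tangent and $q$-secant. The totals
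$$a(n,m)=\sum_kA_{n,k,m}(1),\qquad b(n,m)=\sum_kB_{n,k,m}(1)$$
are the coefficients of the classical derivative polynomials.

**1.4. The underlying polynomials.** We use the standard notation $h_j,e_j,p_j,\langle\,,\rangle$ for symmetric functions, and $(n)_k=n(n-1)\cdots(n-k+1)$. Let
$$R_{\mathbf u}=\sum x_{i_1}\cdots x_{i_n},$$
the sum being over the sequences such that $i_k\le i_{k+1}$ when $u_k=+$ and $i_k>i_{k+1}$ when $u_k=-$. This is a product of ribbon Schur functions. Foulkes's theorem [Fo76], [St99, Cor. 7.23.8] states that
$$N(\mathbf u,\mathbf v)=\langle R_{\mathbf u},R_{\mathbf v}\rangle \tag{1.1}$$
for profiles without $0$. The general case follows by additivity.

Define the class function $\chi_{\mathbf u}$, equal to $1$ at the identity, by
$$R_{\mathbf u}=\frac{N(\mathbf u)}{n!}\sum_{\pi\in\mathfrak S_n}\chi_{\mathbf u}(\pi)\,p_\pi ,$$
where $p_\pi$ is the power sum indexed by the cycle type of $\pi$. Let $k_j(\pi)$ be the number of $j$-cycles of $\pi$, and $\operatorname{cyc}\pi$ its total number of cycles. Put
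$$M_{\mathbf u}(y)=\sum_\pi\chi_{\mathbf u}(\pi)\prod_{j\ge2}y_j^{k_j(\pi)},\qquad
\Phi_{\mathbf u,\mathbf v}(\theta)=\sum_\pi\chi_{\mathbf u}(\pi)\chi_{\mathbf v}(\pi)\,\theta^{\,n-\operatorname{cyc}\pi}.$$
Then (1.1) reads
$$N(\mathbf u,\mathbf v)=\frac{N(\mathbf u)N(\mathbf v)}{n!}\,\Phi_{\mathbf u,\mathbf v}(1).\tag{1.2}$$

Finally, expand $\log\Phi_{\mathbf u,\mathbf v}(\theta)=\sum_{k\ge1}C_k\theta^k$. The coefficient $C_k$ involves only permutations moving at most $2k$ letters. Indexing the characters by the nontrivial cycle lengths, we have
$$C_1=\binom n2\chi_{\mathbf u}(2)\chi_{\mathbf v}(2),\qquad
C_2=\frac{(n)_3}3\chi_{\mathbf u}(3)\chi_{\mathbf v}(3)+\frac{(n)_4}8\chi_{\mathbf u}(2,2)\chi_{\mathbf v}(2,2)-\frac{C_1^2}2. \tag{1.3}$$
The number $\tau(\mathbf u):=\chi_{\mathbf u}(2)$ has a direct meaning, proved in Section 3:
$$\tau(\mathbf u)=1-\frac4{n(n-1)}\times\bigl(\text{mean number of inversions on }\mathfrak S(\mathbf u)\bigr).\tag{1.4}$$

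**1.5. The main results.** All implied constants are absolute.

**Theorem 1.1** (The expansion). *There is an absolute constant $\Gamma$ with the following property. Let $\mathbf u,\mathbf v$ be any profiles of order $n\ge2$, and let $L=L(\mathbf u)$, $L'=L(\mathbf v)$. Then $\Phi_{\mathbf u,\mathbf v}$ has no zero in the disc $|\theta|\le n/(\Gamma LL')$. If $\Gamma LL'<n$, then*
$$N(\mathbf u,\mathbf v)=\frac{N(\mathbf u)N(\mathbf v)}{n!}\exp\Bigl(\sum_{k\ge1}C_k\Bigr),\qquad |C_k|\le\frac nk\Bigl(\frac{\Gamma LL'}n\Bigr)^k.\tag{1.5}$$
*In particular, if $2\Gamma LL'\le n$, then*
$$N(\mathbf u,\mathbf v)=\frac{N(\mathbf u)N(\mathbf v)}{n!}\exp\Bigl(\binom n2\tau(\mathbf u)\tau(\mathbf v)+O\Bigl(\frac{L^2L'^2}n\Bigr)\Bigr).\tag{1.6}$$

When $LL'\le n^{1-\delta}$ with $\delta>0$ fixed, the first $\lfloor1/\delta\rfloor$ terms of (1.5) already give an asymptotic formula.

*Remark.* The range is optimal up to the value of $\Gamma$. Let $n=mL$ with $L\ge2$, and let $\mathbf u$ consist of $m$ rising runs of length $L$. Let $\mathbf v$ begin with exactly $m$ minus signs and alternate afterwards. A union of $m$ increasing sequences has no decreasing subsequence of length $m+1$. Hence $N(\mathbf u,\mathbf v)=0$, while $LL'=(1+1/m)\,n$.

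**Theorem 1.2** ($t$-permutations). *Let $\mathbf c$ be a $t$-composition of $n\ge2$, and let $\mathcal F$ be a nonempty family of subsets of $\{1,\dots,n-1\}$. Let $p$ be the proportion of permutations whose inverse ligne of route lies in $\mathcal F$. Let $p_{\mathbf c}$ be the same proportion among the $t$-permutations with composition $\mathbf c$. If the least integer $h$ with $h!\ge n^2/p$ satisfies $h\le\sqrt n$, then*
$$p_{\mathbf c}=p\,\bigl(1+O(h^2/n)\bigr).\tag{1.7}$$
*In particular, let $A(n,k,j)$ be the coefficient of $t^kq^j$ in the Carlitz $q$-Eulerian polynomial $\sum_{\sigma\in\mathfrak S_n} t^{\operatorname{ides}\sigma}q^{\operatorname{imaj}\sigma}$. Then, as $n\to\infty$,*
$$[q^j]A_{n,k,m}(q)=(1+o(1))\frac{a(n,m)}{n!}A(n,k,j),\qquad [q^j]B_{n,k,m}(q)=(1+o(1))\frac{b(n,m)}{n!}A(n,k,j),$$
*uniformly for all $m$ and all $(k,j)$ such that $A(n,k,j)\ge n!\,e^{-\sqrt n}$.*

**Theorem 1.3** (Matrices). *Let $(r_i)$ and $(c_j)$ be sequences of positive integers with sum $n$ and maxima $L$, $L'$, where $\Gamma LL'<n$. The numbers of nonnegative integer matrices (upper sign) and of 0–1 matrices (lower sign) with these line sums are*
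$$\frac{n!}{\prod r_i!\prod c_j!}\exp\Bigl(\sum_{k\ge1}(\pm1)^kC_k\Bigr),$$
*with $C_k$ bounded as in* (1.5). *For $n\ge2k$, the term $C_k$ is a universal polynomial in the sums $S_h=\sum_i(r_i)_h$ and $T_h=\sum_j(c_j)_h$, with coefficients rational in $n$.*

**Theorem 1.4** (Involutions and graphs). *Let $n$ be even and $\Gamma L^2<n$. If $\mathbf u$ has order $n$ and $L(\mathbf u)=L$, then the number of involutions without fixed points in $\mathfrak S(\mathbf u)$ is*
$$\frac{N(\mathbf u)\,(n-1)!!}{n!}\exp\Bigl(\sum_{k\ge1}D_k\Bigr).$$
*If the positive integers $d_i$ have sum $n$ and maximum $L$, then the number of simple labeled graphs with degrees $d_i$ is*
$$\frac{(n-1)!!}{\prod d_i!}\exp\Bigl(\sum_{k\ge1}D_k\Bigr).$$
*In each case the $D_k$ are the Taylor coefficients of the logarithm of the corresponding polynomial* (8.1), *and $|D_k|\le\frac nk(\Gamma L^2/n)^{k/2}$.*

## 2. A detour to the geometry of polynomials

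The material of this section is essentially classical. Call a polynomial *$r$-free* if it has no zero in the closed disc $|z|\le r$, and use the same word for polydiscs.

The *polarization* of a polynomial $f$ of degree at most $N$ is obtained by replacing each $z^k$ by $e_k(z_1,\dots,z_N)/\binom Nk$. The theorem of Grace, Walsh and Szegő [RS02, §3.4] asserts that the polarization of an $r$-free polynomial is $(r,\dots,r)$-free.

**Lemma 2.1.** *Let $\sum P_{ik}x^iy^k$ be $(r,r')$-free, of degree at most $N$ in each variable. Then $\sum_kP_{kk}z^k/\binom Nk$ is $rr'$-free.*

*Proof.* Polarize in $x$ and then in $y$. If $A+Bx+Cy+Dxy$ is $(r,r')$-free, the substitution $x=r\zeta$, $y=r'\zeta$ gives a $1$-free polynomial. Hence $|A|>|D|rr'$, so that $A+Dz$ is $rr'$-free. Apply this contraction, due to Asano, to each pair $(x_i,y_i)$ in turn. The result is $\sum_kP_{kk}\,e_k(z_1,\dots,z_N)/\binom Nk^2$. Finally put all $z_i$ equal to $z$. ∎

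Applied to a product, the lemma gives the Schur–Szegő theorem. If $\sum_{k\le N}f_kz^k$ is $r$-free and $g(z)=\sum_k\binom Nkb_kz^k$ is $r'$-free, then $\sum b_kf_kz^k$ is $rr'$-free.

**Lemma 2.2.** *Let $\sum_{k\le N}f_kz^k$ be $r$-free, with $N\ge1$. Then:*

(a) *$\sum_k (N)_kN^{-k}f_kz^k$ is $r/4$-free;*

(b) *$\sum_k N^k(N)_k^{-1}f_kz^k$ is $r/4$-free;*

(c) *if $\sum\gamma(k)z^k/k!=\exp(\alpha z+\beta z^2/2)$ with $|\alpha|\le1\le|\beta|$, then $\sum_k\gamma(k)f_kz^k$ is $r/(4\sqrt{N|\beta|})$-free.*

*Proof.* It suffices to locate the zeros of $g$ in each case.

(a) Here $g(z)=F(N,N)$, where $F(a,b)=\sum_kk!\binom ak\binom bk(z/N)^k$. This array is symmetric and satisfies
$$F(a,b)=F(a-1,b)+(bz/N)F(a-1,b-1).$$
For $|z|\le1/4$ and $a,b\le N$, induction on $a+b$ shows that $F(a,b)\ne0$ and that increasing either argument by one multiplies the modulus by at least $1-2|z|\ge1/2$.

(b) Here $g(z)=\sum_{k\le N}(Nz)^k/k!$. For $|z|\le1/4$,
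$$|e^{Nz}-g(z)|\le\frac{(N/4)^N}{3\,N!}\le(e/4)^N<e^{-N/4}\le|e^{Nz}|.$$

(c) The polynomials $K_m=\sum_k\binom mk\gamma(k)z^k$ satisfy
$$K_m=(1+\alpha z)K_{m-1}+(m-1)\beta z^2K_{m-2}.$$
For $|z|\le1/(4\sqrt{N|\beta|})$ and $m\le N$, induction gives $|K_m/K_{m-1}|\ge1-\frac14-\frac18>\frac12$. ∎

Both lemmas may be applied in the presence of further variables, held fixed in their discs.

## 3. Contractions of profiles

Let $\operatorname{vol}\mathbf u=N(\mathbf u)/n!$. This is the volume of the set of points of $[0,1]^n$ obeying the inequalities prescribed by $\mathbf u$.

A *block* is an interval $I$ of $\{1,\dots,n\}$ such that $u_i\neq0$ whenever $i,i+1\in I$. These letters $u_i$ are its *inner letters*, and their product is $\operatorname{sgn}I$. Given a partition $\mathcal I$ of $\{1,\dots,n\}$ into blocks, let $\mathbf u/\mathcal I$ be the profile obtained by deleting all inner letters.

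The next formula is a form of the expansion of ribbons given in [GKLLRT95, §4.4].

**Proposition 3.1.** *We have*
$$R_{\mathbf u}=\sum_{\mathcal I}\operatorname{vol}(\mathbf u/\mathcal I)\prod_{I\in\mathcal I}\operatorname{sgn}I\,\frac{p_{|I|}}{|I|}.\tag{3.1}$$

*Proof.* For $\mathbf u=+\cdots+$ this is the identity $\sum h_nz^n=\exp\sum p_jz^j/j$. Both sides are multiplicative across a letter $0$, so (3.1) holds when $\mathbf u$ has no minus sign. Both sides also satisfy
$$X(\cdots+\cdots)+X(\cdots-\cdots)=X(\cdots0\cdots).\tag{3.2}$$
On the right of (3.1), indeed, the terms in which the displayed letter is inner cancel, and the other volumes add. Induction on the number of minus signs completes the proof. ∎

Note that $M_{\mathbf u}(y)\operatorname{vol}\mathbf u$ is the value of $R_{\mathbf u}$ at $p_1=1$, $p_j=y_j$ $(j\ge2)$. In particular $M_{\mathbf u}$ is multiplicative across each letter $0$.

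*Proof of* (1.4). If the only nonzero letter of $\mathbf v$ is $v_i=-$, then $R_{\mathbf v}=(p_1^2-p_2)p_1^{n-2}/2$. By (1.1), each $i$ belongs to $\operatorname{Iligne}\sigma$ for a proportion $(1-\tau(\mathbf u))/2$ of the $\sigma\in\mathfrak S(\mathbf u)$. The mean of "imaj" is therefore $\binom n2(1-\tau(\mathbf u))/2$. By [FS78], "imaj" and the inversion number are equidistributed on the permutations with any given ligne of route. ∎

## 4. The zeros attached to a single profile

**Theorem 4.1.** *There is an absolute constant $\varepsilon>0$ such that $M_{\mathbf u}(y)\ne0$ whenever $L\ge L(\mathbf u)$ and $|y_j|\le(\varepsilon/L)^{j-1}$ for all $j\ge2$.*

By multiplicativity we may assume that $n\ge2$ and that $\mathbf u$ has no letter $0$. Put $\rho=\varepsilon/L$ and $y_1=1$. The number $\varepsilon\le1/25$ will be chosen at the end, and the implied constants do not depend on it.

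The proof has three steps. We evaluate each run separately, factor out its contribution, and show that what remains is a small perturbation of a positive, uniformly mixing product of operators.

**4.1. A single run.** Define the polynomials $H_m$ by
$$\sum_mH_m(x)\frac{z^m}{m!}=\exp\Bigl(x\sum_{j\ge1}y_j\frac{z^j}j\Bigr).$$

**Lemma 4.2.** *For $0\le m\le a\le L$ and $0\le x\le1$ we have $H_a(1)\ne0$ and*
$$\Bigl|\frac{H_m(x)}{H_a(1)}\Bigr|\le2^{a-m}e^{-a(1-x)/3},\qquad
\Bigl|\frac{H_a(x)}{H_a(1)}-x^a\Bigr|\le50\,\varepsilon\,e^{-a(1-x)/3}.\tag{4.1}$$

*Proof.* For the first inequality we use only $|y_j|\le(25L)^{1-j}$. Differentiating the generating function gives
$$H_m=x\sum_{j=1}^m(m-1)_{j-1}\,y_jH_{m-j},\qquad H_m'=m\sum_{j=1}^m(m-1)_{j-1}\frac{y_j}jH_{m-j}.$$

Let $1/2\le x\le1$, and suppose that $|H_i|\ge\frac9{20}|H_{i-1}|>0$ for $1\le i<m$. In each sum the terms with $j\ge2$ total at most $|H_{m-1}|\sum_{j\ge2}(4/45)^{j-1}<|H_{m-1}|/10$ in modulus. Thus
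$$H_m=xH_{m-1}(1+\delta),\qquad H_m'=mH_{m-1}(1+\delta'),\qquad|\delta|,|\delta'|\le1/10.$$
This continues the induction. It also gives $|H_m(1)|\ge\frac9{10}|H_{m-1}(1)|$ and $\operatorname{Re}(H_m'/H_m)\ge m/3$. Integrating the last inequality, we get
$$|H_m(x)|\le|H_m(1)|\,e^{-m(1-x)/3}.\tag{4.2}$$

For $x\le1/2$ the first recurrence yields $|H_m(x)|\le(3/5)^m$ by induction. As $|H_m(1)|\ge(9/10)^m$ and $2/3<e^{-1/3}$, inequality (4.2) holds there too. The first bound in (4.1) follows, because $\frac{10}9e^{1/3}<2$.

Now replace $y_j$ by $\zeta^{j-1}y_j$. For $|\zeta|\le1/(25\varepsilon)$, the ratio $H_a(x)/H_a(1)$ is holomorphic in $\zeta$ and bounded by $e^{-a(1-x)/3}$. It equals $x^a$ at $\zeta=0$. Schwarz's lemma gives the second bound. ∎

The lemma remains true when $y_j$ is replaced by $(-1)^{j-1}y_j$. This replacement is understood in every falling run.

**4.2. The transfer operators.** Let $1=n_0<n_1<\dots<n_r=n$ be the two ends together with the places where $\mathbf u$ changes sign. These *corners* are alternately peaks and valleys. Put
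$$a_k=n_k-n_{k-1}-1,\qquad a_{r+1}=0,\qquad \ell_k=a_k+a_{k+1}+2\le2L.$$

We read (3.1), at $p_j=y_j$, as a sum over *configurations*. A configuration is a partition into blocks, together with a value in $[0,1]$ for each block. The values obey the inequalities between consecutive blocks and are integrated over. The block $I$ has weight $w(I)=\operatorname{sgn}I\cdot y_{|I|}/|I|$. Thus singletons have weight $1$, and $|w(I)|\le\rho^{|I|-1}$.

The *depth* of a corner is the value of its block if the corner is a valley, and one minus that value if it is a peak. Consider two consecutive corners, of depths $\xi$ and $\xi'$.

- If they lie in the same block, then $\xi'=1-\xi$.
- Otherwise $x:=1-\xi-\xi'\ge0$. If $m$ places lie strictly between their blocks, these places contribute $H_m(x)/m!$, since $h$ monotone values in an interval of length $x$ fill a volume $x^h/h!$.

For $0\le i<n_k$, consider the configurations on $\{n_k-i,\dots,n\}$ whose first block contains $n_k$, this corner having the fixed depth $\xi$. Let $\rho^iG_k(\xi,i)$ be their total weight. Then
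$$G_r(\xi,0)=1,\qquad|G_r(\xi,i)|\le1,\qquad M_{\mathbf u}(y)\operatorname{vol}\mathbf u=\int_0^1G_0(\xi,0)\,d\xi.\tag{4.3}$$

Write $a=a_k$. In $G_{k-1}$, either the first block ends at $n_{k-1}+h$ and the block of $n_k$ begins at $n_k-i'$, with $h+i'\le a$, or the first block contains $n_k$. Hence
$$G_{k-1}=\frac{H_a(1)}{a!}\,T_kG_k,$$
where
$$\begin{aligned}
T_kg(\xi,i)={}&\sum_{\substack{h,i'\ge0\\h+i'\le a}}\frac{w([n_{k-1}-i,\,n_{k-1}+h])}{\rho^{i}}\,\rho^{i'}(a)_{h+i'}\int_0^{1-\xi}\frac{H_{a-h-i'}(1-\xi-\xi')}{H_a(1)}\,g(\xi',i')\,d\xi'\\
&+\frac{a!\,\rho^{a+1}}{H_a(1)}\,g(1-\xi,\,i+a+1).
\end{aligned}\tag{4.4}$$

We compare $T_k$ with the positive operator $T_k^0$ defined by
$$T_k^0g(\xi,0)=\int_0^{1-\xi}(1-\xi-\xi')^{a}g(\xi',0)\,d\xi',\qquad T_k^0g(\xi,i)=0\quad(i\ge1).$$
On continuous functions of $(\xi,i)\in[0,1]\times\{0,\dots,n_k-1\}$ we use the norm
$$\|g\|_k=\sup_{\xi,i}\ \eta_i\,e^{a_{k+1}\xi/3}\,|g(\xi,i)|,\qquad\eta_0=1,\quad\eta_i=\sqrt\varepsilon\quad(i\ge1).$$
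A function of $\xi$ alone is regarded as vanishing for $i\ge1$.

**Lemma 4.3.** *We have $\|(T_k-T_k^0)g\|_{k-1}=O(\sqrt\varepsilon/\ell_k)\,\|g\|_k$.*

*Proof.* Let $\|g\|_k\le1$, and put $B=e^{-a\xi/3}/\ell_k$. Note that
$$\int_0^{1-\xi}e^{-a(\xi+\xi')/3}e^{-a_{k+1}\xi'/3}\,d\xi'\le5B.$$
We bound the terms of (4.4) by means of (4.1).

- For $h=i'=0$ and $i=0$, the term differs from $T_k^0g$ by $O(\varepsilon B)$.
- For $h=i'=0$ and $i\ge1$, the term is $O(B)$, and the norm supplies the factor $\eta_i=\sqrt\varepsilon$.
- For $h+i'\ge1$, the term is at most $5(2\varepsilon)^{h+i'}\varepsilon^{-1/2}B$, since $a\rho\le\varepsilon$. These terms add up to $O(\sqrt\varepsilon B)$.
- The last term is at most $\rho\,(2\varepsilon)^a\varepsilon^{-1/2}$. This is at most $2\sqrt\varepsilon B$, since $\rho\le2\varepsilon/\ell_k$ and $2\varepsilon\le e^{-1/3}$. ∎

**4.3. The unperturbed product.** Starting from $g_r(\xi)=1$, define
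$$Z_k=T_k^0g_k(0),\qquad P_k=T_k^0/Z_k,\qquad g_{k-1}=P_kg_k.$$
Each $g_k$ is nonincreasing, and
$$(1-\xi)^{a_{k+1}+1}\le g_k(\xi)\le(1-\xi)^{a_{k+1}},\qquad 1/\ell_k\le Z_k\le2/\ell_k.\tag{4.5}$$
Indeed, the upper bound for $g_{k-1}$ follows from $1-\xi-\xi'\le(1-\xi)(1-\xi')$. The lower bound follows from the substitution $\xi'=(1-\xi)s$ and the monotonicity of $g_k$. The bounds for $Z_k$ are then obtained by integration. In particular $\|g_k\|_k\le1$.

Define positive functionals by
$$\nu_0(g)=\int_0^1g(\xi,0)\,d\xi\Big/\int_0^1g_0(\xi)\,d\xi,\qquad\nu_k=\nu_{k-1}P_k.$$
They satisfy $\nu_k(g_k)=1$.

**Lemma 4.4.** *The norms of the $P_k$ and of the $\nu_k$ are $O(1)$. There is an absolute constant $\omega<1$ such that, if $\nu_k(g)=0$, then*
$$\|P_{j+1}\cdots P_kg\|_j=O(\omega^{k-j})\,\|g\|_k\qquad(0\le j\le k).$$

*Proof.* For $b\ge0$ and $0\le s\le1$, the integrals $\int_0^se^{-b\xi/3}d\xi$ and $\int_0^s(1-\xi)^{b+1}d\xi$ are both within constant factors of $\min(s,1/(b+2))$. A nonnegative nonincreasing function is a mixture of indicators of intervals $[0,s]$. Therefore (4.5) gives $|\nu_0(g)|=O(\|g\|_0)$ and
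$$|P_kg(\xi,0)|=O(\|g\|_k)\,g_{k-1}(\xi).\tag{4.6}$$
The first assertion follows.

For $j<k$ let $\phi_j=(P_{j+1}\cdots P_kg)/g_j$, a function on $[0,1)$. By (4.6), $\phi_{k-1}=O(\|g\|_k)$. The function $\phi_{j-1}$ is the image of $\phi_j$ under the Markov kernel with density
$$\frac{(1-\xi-\xi')^{a_j}\,g_j(\xi')}{Z_j\,g_{j-1}(\xi)}\qquad(0\le\xi'<1-\xi).$$

This density is nonincreasing in $\xi'$. From any $\xi$, one step therefore lands in $[0,1/2]$ with probability at least $1/2$. Next, let $\xi\le1/2$ and $\xi'\le1/(4\ell_j)$. Then
$$(1-\xi-\xi')^{a_j}\ge(1-\xi)^{a_j}(1-2\xi')^{a_j}\ge\tfrac12(1-\xi)^{a_j},\qquad g_j(\xi')\ge\tfrac34 .$$
By (4.5) the density is then at least $3\ell_j/16$.

Thus, after two steps, the laws issued from all starting points dominate a common measure of mass $3/128$. By Doeblin's argument, the diameter of the range of $\phi_j$ is $O(\omega^{k-j})\|g\|_k$, with $\omega^2=125/128$. The mean of $\phi_j$ for the probability measure $g_j\nu_j$ is $\nu_k(g)=0$, so $|\phi_j|$ is at most that diameter. Since $\|g_j\|_j\le1$, the lemma follows. ∎

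**4.4. Proof of Theorem 4.1.** Write $T_k/Z_k=P_k+E_k$. By Lemma 4.3 and (4.5), the norm of $E_k$ is $O(\sqrt\varepsilon)$.

We construct, by descending induction, nonzero scalar multiples $U_k$ of the $G_k$ such that $\nu_k(U_k)=1$ and $\|U_k\|_k\le2$. Start with $U_r=G_r$. By (4.3), the difference $f_r=U_r-g_r$ has norm at most $\sqrt\varepsilon$, and $\nu_r(f_r)=0$.

Given $U_r,\dots,U_k$, put
$$\lambda_k=\nu_{k-1}\bigl((P_k+E_k)U_k\bigr)=1+\nu_{k-1}(E_kU_k)=1+O(\sqrt\varepsilon).$$
For small $\varepsilon$ we have $|\lambda_k|\ge1/2$, and we may define $U_{k-1}=(P_k+E_k)U_k/\lambda_k$. This function has norm $O(1)$ and satisfies $\nu_{k-1}(U_{k-1})=1$. Moreover,
$$U_{k-1}-g_{k-1}=P_k(U_k-g_k)+f_{k-1},\qquad f_{k-1}:=E_kU_k-(\lambda_k-1)U_{k-1},$$
where $\nu_{k-1}(f_{k-1})=0$ and $\|f_{k-1}\|_{k-1}=O(\sqrt\varepsilon)$. Iterating this relation and applying Lemma 4.4, we get
$$\|U_{k-1}-g_{k-1}\|_{k-1}\le\sum_{j=k-1}^r\|P_k\cdots P_jf_j\|_{k-1}=O(\sqrt\varepsilon).$$
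Fix $\varepsilon$ so small that the last quantity is at most $1$. Then $\|U_{k-1}\|_{k-1}\le2$, and the induction continues.

Finally $\nu_0(U_0)=1$, so that $\nu_0(G_0)\ne0$. By (4.3), $M_{\mathbf u}(y)\ne0$. ∎

From now on we take $\Gamma=(400/\varepsilon)^2$.

## 5. Proof of Theorem 1.1

For $\mathbf k=(k_2,\dots,k_n)$ put
$$|\mathbf k|=\sum jk_j,\qquad\|\mathbf k\|=\sum(j-1)k_j,\qquad\operatorname{aut}\mathbf k=\prod j^{k_j}k_j!.$$
Let $M_{\mathbf u}[\mathbf k]$ be the coefficient of $\prod y_j^{k_j}$ in $M_{\mathbf u}$. It vanishes unless $|\mathbf k|\le n$. There are $(n)_{|\mathbf k|}/\operatorname{aut}\mathbf k$ permutations with $k_j$ cycles of length $j$ for every $j\ge2$. Therefore
$$\Phi_{\mathbf u,\mathbf v}(\theta)=\sum_{|\mathbf k|\le n}\frac{\operatorname{aut}\mathbf k}{(n)_{|\mathbf k|}}\,M_{\mathbf u}[\mathbf k]\,M_{\mathbf v}[\mathbf k]\,\theta^{\|\mathbf k\|}.\tag{5.1}$$

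Let $\eta=\varepsilon^2/(LL')$. Start from the product $M_{\mathbf u}(y)M_{\mathbf v}(y')$, to which Theorem 4.1 applies. For each $j$ in turn, apply Lemma 2.1 to the pair $(y_j,y_j')$, and then Lemma 2.2(a) to the new variable $z_j$, both with $N=n$. Since $\binom nk^{-1}(n)_kn^{-k}=k!\,n^{-k}$, we find that
$$\sum_{\mathbf k}M_{\mathbf u}[\mathbf k]\,M_{\mathbf v}[\mathbf k]\prod_jk_j!\,(z_j/n)^{k_j}\ne0\qquad\text{when }|z_j|\le\eta^{j-1}/4\text{ for all }j.$$

Fix $\theta$ with $|\theta|\le n/(\Gamma LL')$, so that $|\theta|/n\le\eta/128$. Substitute $z_j=j\,x^j(\theta/n)^{j-1}$. As $j\,4^{j+1}\le128^{j-1}$ for $j\ge2$, the resulting polynomial
$$\sum_{\mathbf k}\operatorname{aut}\mathbf k\;M_{\mathbf u}[\mathbf k]\,M_{\mathbf v}[\mathbf k]\,\theta^{\|\mathbf k\|}\,(x/n)^{|\mathbf k|}$$
is $4$-free in $x$. Its degree is at most $n$. Apply Lemma 2.2(b) with $N=n$ and put $x=1$. By (5.1), this proves that $\Phi_{\mathbf u,\mathbf v}(\theta)\ne0$.

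Now write $\Phi_{\mathbf u,\mathbf v}(\theta)=\prod_i(1-\theta/\theta_i)$. There are fewer than $n$ factors, and $|\theta_i|>n/(\Gamma LL')$ for all $i$. Hence $C_k=-\frac1k\sum_i\theta_i^{-k}$ obeys the bound in (1.5). When $\Gamma LL'<n$ the series converges at $\theta=1$, and (1.2) gives (1.5). When $2\Gamma LL'\le n$, we also have
$$\Bigl|\sum_{k>K}C_k\Bigr|\le n\Bigl(\frac{\Gamma LL'}n\Bigr)^{K+1}\qquad(K\ge1).\tag{5.2}$$
The case $K=1$, together with (1.3), is (1.6). ∎

## 6. Proof of Theorem 1.2

Let $\kappa(\mathbf u)=\binom n2\tau(\mathbf u)$. This is the coefficient of $y_2$ in $M_{\mathbf u}$, so it is additive across each letter $0$. Theorem 4.1, applied to $M_{\mathbf v}(y_2,0,\dots,0)$, shows that $\kappa(\mathbf v)=O(nL(\mathbf v))$ for every profile $\mathbf v$.

Let $\mathbf u$ be the profile of $\mathbf c$. We claim that $\kappa(\mathbf u)=O(1)$. An alternating component of odd length contributes $0$: its class is stable under reversal, so $\tau=0$ by (1.4).

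There are at most two components of even length. By repeated use of (3.2), the generating function of the $R$'s attached to rising alternating words of even length is $\bigl(\sum_m(-1)^mh_{2m}z^{2m}\bigr)^{-1}$. At $p_1=1$, $p_2=y$, $p_3=p_4=\dots=0$, it becomes $e^{yz^2/2}\sec z$. A rising component of length $2m\ge2$ thus contributes
$$\frac12\cdot\frac{[z^{2m-2}]\sec z}{[z^{2m}]\sec z}.$$
This tends to $\pi^2/8$, and so is bounded. A falling component contributes the opposite amount. The claim follows.

Consequently $C_1=\kappa(\mathbf u)\kappa(\mathbf v)/\binom n2=O(L(\mathbf v)/n)$. Since $L(\mathbf u)\le2$, formula (1.6) becomes
$$\frac{N(\mathbf u,\mathbf v)}{N(\mathbf u)}=\frac{N(\mathbf v)}{n!}\exp\Bigl(O\bigl(L(\mathbf v)^2/n\bigr)\Bigr)\qquad\text{when }4\Gamma L(\mathbf v)\le n.\tag{6.1}$$

As $p\ge1/n!$, estimate (1.7) is trivial for bounded $n$. We may therefore assume that $4\Gamma h\le n$. Call $\sigma$ *exceptional* if $\sigma^{-1}$ is monotone on some $h$ consecutive places. This property depends only on $\operatorname{Iligne}\sigma$.

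The exceptional permutations are covered by fewer than $2n$ conditions $\sigma^{-1}\in\mathfrak S(\mathbf v)$, each with $L(\mathbf v)=h$ and $N(\mathbf v)=n!/h!$. Their proportion in $\mathfrak S_n$ is at most $2n/h!\le2p/n$. By (6.1) and $h^2\le n$, their proportion in $\mathfrak S(\mathbf u)$ is $O(p/n)$.

Every other member of $\mathcal F$ corresponds to a profile $\mathbf v$ with $L(\mathbf v)<h$. Summing (6.1) over these profiles gives (1.7).

For the last assertion, let $\mathcal F$ consist of the sets of cardinality $k$ and sum $j$. If $p\ge e^{-\sqrt n}$, then $h=O(\sqrt n/\log n)$. It remains to sum over the relevant $t$-compositions. ∎

## 7. Proof of Theorem 1.3

Let $\mathbf u$ consist of rising runs of lengths $r_1,r_2,\dots$, separated by letters $0$. Define $\mathbf v$ in the same way from the $c_j$. Then $R_{\mathbf u}=\prod h_{r_i}$, $L(\mathbf u)=L$ and $N(\mathbf u)=n!/\prod r_i!$, and similarly for $\mathbf v$.

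The two numbers of matrices are $\langle\prod h_{r_i},\prod h_{c_j}\rangle$ and $\langle\prod h_{r_i},\prod e_{c_j}\rangle$ [St99, §§7.4–7.5]. Passing from $h$ to $e$ multiplies $\chi_{\mathbf v}(\pi)$ by $(-1)^{n-\operatorname{cyc}\pi}$, which changes $\theta$ into $-\theta$. The two formulas therefore follow from Theorem 1.1.

Furthermore,
$$M_{\mathbf u}=\prod_iH_{r_i}(1),\qquad H_m(1)=\sum_{\mathbf k}\frac{(m)_{|\mathbf k|}}{\operatorname{aut}\mathbf k}\prod_jy_j^{k_j}.$$
Each coefficient of $\log H_m(1)$ is a polynomial in $m$ vanishing at $m=0$ and $m=1$. It is thus a linear combination of the $(m)_h$ with $h\ge2$. Hence $M_{\mathbf u}[\mathbf k]$ is a universal polynomial in the $S_h$. The last assertion follows from (5.1), since $|\mathbf k|\le2\|\mathbf k\|$. ∎

## 8. Proof of Theorem 1.4

For $\delta=\pm1$ let
$$\Omega_\delta=\prod_{i<j}(1-\delta x_ix_j)^{-\delta}=\exp\sum_{j\ge1}\delta^{j-1}\frac{p_j^2-p_{2j}}{2j}.$$
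By the theorem of Gessel and Reutenauer [GR93], the number of involutions without fixed points in $\mathfrak S(\mathbf u)$ is $\langle R_{\mathbf u},\Omega_1\rangle$. The number of simple graphs with degrees $d_i$ is the coefficient of $\prod x_i^{d_i}$ in $\Omega_{-1}$. This equals $\langle R_{\mathbf u},\Omega_{-1}\rangle$, where $\mathbf u$ is built from the $d_i$ as in Section 7.

Let $\alpha_j=-\delta^{j/2-1}$ for even $j$, and $\alpha_j=0$ for odd $j$. Define $\gamma_j(k)$ by
$$\sum_k\gamma_j(k)\frac{z^k}{k!}=\exp\bigl(\alpha_jz+\delta^{j-1}jz^2/2\bigr).$$
Orthogonality of the power sums gives $\langle p_\pi,\Omega_\delta\rangle=\prod_{j\ge1}\gamma_j(k_j(\pi))$. Here $\gamma_1(k)=(k-1)!!$ for even $k$, and $\gamma_j(k)=0$ when both $j$ and $k$ are odd. Hence
$$\langle R_{\mathbf u},\Omega_\delta\rangle=\frac{N(\mathbf u)(n-1)!!}{n!}\,\Psi(1),$$
where
$$\Psi(\theta)=\sum_{\substack{|\mathbf k|\le n\\|\mathbf k|\text{ even}}}\frac{(n-|\mathbf k|-1)!!}{(n-1)!!}\,M_{\mathbf u}[\mathbf k]\,\theta^{\|\mathbf k\|}\prod_{j\ge2}\gamma_j(k_j).\tag{8.1}$$

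Let $\rho=\varepsilon/L$. By Theorem 4.1 and Lemma 2.2(c), the polynomial $\sum_{\mathbf k}M_{\mathbf u}[\mathbf k]\prod_j\gamma_j(k_j)z_j^{k_j}$ does not vanish when $|z_j|\le\rho^{j-1}/(4\sqrt{jn})$ for all $j$.

Fix $\theta$ with $|\theta|\le\rho\sqrt n/400=(n/\Gamma L^2)^{1/2}$, and substitute $z_j=\theta^{j-1}(x/\sqrt n)^j$. Since $4\sqrt j\,8^j\le400^{j-1}$, we obtain an $8$-free polynomial in $x$. It is even and has degree at most $n$.

Put $m=n/2$. Apply Lemma 2.2(a) in the variable $x^2$ with $N=m$, and then Lemma 2.2(b) in the variable $x$ with $N=n$. The result is $1$-free. Its value at $x=1$ is $\Psi(\theta)$, because
$$n^{-i}\cdot\frac{(m)_i}{m^i}\cdot\frac{n^{2i}}{(n)_{2i}}=\frac{(n-2i-1)!!}{(n-1)!!}.$$
Thus $\Psi$ is $(n/\Gamma L^2)^{1/2}$-free. As $\Psi(0)=1$ and $\deg\Psi<n$, the proof ends as in Section 5. ∎

## 9. Specializations

**9.1. Alternating permutations.** Let $E_n$ be the number of rising alternating permutations of order $n$. By (6.1), for every profile $\mathbf v$ with $L(\mathbf v)=o(\sqrt n)$, the number of those permutations whose inverse lies in $\mathfrak S(\mathbf v)$ is asymptotic to $E_nN(\mathbf v)/n!$. Taking $\mathbf v$ alternating gives the estimate $E_n^2/n!$ for the permutations counted in [St07].

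The case $m=0$ of Theorem 1.2 concerns the $(t,q)$-tangent and $(t,q)$-secant numbers of [FH12, §10.1]. In the stated range, their coefficients are asymptotically $E_n/n!$ times those of the Carlitz polynomial, apart from the conventional factor $t$.

**9.2. The first two terms for matrices.** In the setting of Section 7, formula (1.3) becomes
$$C_1=\frac{S_2T_2}{2(n)_2},\qquad C_2=\frac{S_3T_3}{3(n)_3}+\frac{(S_2^2-4S_3-2S_2)(T_2^2-4T_3-2T_2)}{8(n)_4}-\frac{S_2^2T_2^2}{8(n)_2^2}.$$
Expanding in powers of $1/n$ and using (5.2) with $K=2$, we find that the exponent in Theorem 1.3 equals
$$\pm\Bigl(\frac{S_2T_2}{2n^2}+\frac{S_2T_2}{2n^3}\Bigr)+\frac{S_3T_3}{3n^3}-\frac{S_2T_2(S_2+T_2)}{4n^4}-\frac{S_2^2T_3+S_3T_2^2}{2n^4}+\frac{S_2^2T_2^2}{2n^5}+O\Bigl(\frac{L^3L'^3}{n^2}\Bigr).$$
These are the formulas of [GMW06] and [GM08]. Each further term $C_k$ extends the range to $LL'=o(n^{k/(k+1)})$.

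**9.3. Further comment.** We have not tried to optimize $\Gamma$. The remark after Theorem 1.1 shows only that $\Gamma\ge1$, and the best constant is left open. Nothing is claimed about $N(\mathbf u,\mathbf v)$ when $LL'\ge n/\Gamma$. In that range the order of the runs and their individual lengths can decide whether the number is zero.

## 10. Table

The table illustrates (1.2) for $n=4$ and $\mathbf u=+-+$, the profile of the five rising alternating permutations. Here
$$M_{\mathbf u}=1+\tfrac15\bigl(6y_2-8y_3+3y_2^2-6y_4\bigr).$$

| $\mathbf v$ | $N(\mathbf v)$ | $\tau(\mathbf v)$ | $\Phi_{\mathbf u,\mathbf v}(\theta)$ | $N(\mathbf u,\mathbf v)$ |
|---|---|---|---|---|
| $+++$ | 1 | $1$ | $1+(6\theta-5\theta^2-6\theta^3)/5$ | 0 |
| $++-$ or $-++$ | 3 | $1/3$ | $1+(2\theta-\theta^2+2\theta^3)/5$ | 1 |
| $+-+$ | 5 | $1/5$ | $1+(6\theta+11\theta^2+6\theta^3)/25$ | 2 |
| $-+-$ | 5 | $-1/5$ | $1+(-6\theta+11\theta^2-6\theta^3)/25$ | 1 |
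| $+--$ or $--+$ | 3 | $-1/3$ | $1+(-2\theta-\theta^2-2\theta^3)/5$ | 0 |
| $---$ | 1 | $-1$ | $1+(-6\theta-5\theta^2+6\theta^3)/5$ | 0 |

Table 1. The polynomials $\Phi_{\mathbf u,\mathbf v}$ for $\mathbf u=+-+$.
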